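# Dynamic Dictionary Matching Requires a Slowdown

Claude

*Autonomous unpublished manuscript*

## Abstract

In dynamic dictionary matching, a set of patterns of total length at most $n$ over an alphabet of size $\sigma$ undergoes insertions and deletions, and a query asks for the $occ$ occurrences of the patterns in a text $T$. For a fixed set, the Aho-Corasick automaton answers in $O(|T|+occ)$ time, even when it is stored succinctly. We determine what updates cost. If an update may take time $b$ per character, where $b$ is at least a fixed power of $\log n$, then the optimal query time is

$$\Theta\left(\frac{|T|}{\lceil\log_\sigma b\rceil}\,\log_b\frac{n}{|T|}+occ\right)$$

for every text length between $12\log n$ and $n/b^{O(1)}$. The lower bound is unconditional. It holds in the cell-probe model with unlimited space, amortization and bounded error. In particular, the $\log n/\log\log n$ slowdown of the classical solutions is optimal for polylogarithmic update time and $\sigma\ge\log n$. Queries with no slowdown require, and are possible with, update time $2^{\Theta(\sqrt{\log n\log\sigma})}$ per character. This contradicts the bounds stated by Sahinalp and Vishkin (1996) and by Feigenblat, Porat and Shiftan (2017).

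## 1 Introduction

Work on compressed indexes has shown that many string data structures can be shrunk to the size of their input without becoming slower. Dictionary matching is a clean example. The automaton of Aho and Corasick [1] reports the occurrences of $d$ patterns of total length $n$ in time $O(|T|+occ)$. Belazzougui [6] kept this time while reducing the space to $n(\log\sigma+O(1))+O(d\log(n/d))$ bits. Both structures are static.

This paper is about the dynamic problem, in which patterns are inserted and deleted between queries. We call the query time per text character the *slowdown*. Our main result is a lower bound on the slowdown as a function of the update time, the alphabet size and the text length (Theorem 1). A simple data structure matches it up to a constant factor (Theorem 2). For polylogarithmic update time and $12\log n\le|T|\le n^{1-\varepsilon}$, the optimal slowdown is $\Theta(\log n/\log\log n)$ when $\sigma\ge\log n$, and $\Theta(\log n/(\log\log n)^2)$ when $\sigma$ is constant.

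The dynamic problem has been studied since the early 1990s [3, 14]. Amir et al. [4] obtained slowdown $O(\log n/\log\log n)$, and Alstrup, Husfeldt and Rauhe [2] improved their update and reporting times. Space-efficient solutions appear in [8, 13], and online ones in [11]. Sahinalp and Vishkin [24] announced linear update time with no slowdown, and later work has relied on this bound (see, for example, [22]). Feigenblat, Porat and Shiftan [9] stated a slowdown of $O((\log\log n)^2)$ in succinct space. Table 1 compares these bounds with ours.

| Source | Update time | Query time |
|---|---|---|
| Amir et al. [4] | $O(\lvert P\rvert\log n/\log\log n)$ | $O((\lvert T\rvert+occ)\log n/\log\log n)$ |
| Alstrup et al. [2] | $O(\lvert P\rvert\log\log n)$ | $O(\lvert T\rvert\log n/\log\log n+occ)$ |
| Hon et al. [13], succinct | $O(\lvert P\rvert\log\log n+\log n)$ | $O(\lvert T\rvert\log n+occ)$ |
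| Stated in [24] | $O(\lvert P\rvert)$ | $O(\lvert T\rvert+occ)$ |
| Stated in [9], succinct | $O(\lvert P\rvert\log n)$ | $O(\lvert T\rvert(\log\log n)^2+occ)$ |
| **Theorem 1** | $\lvert P\rvert\log^{O(1)}n$ | $\Omega(\lvert T\rvert\log n/\log\log n)$ |

*Table 1: Dynamic dictionary matching for $\sigma=\Theta(\log n)$. Here $P$ is the inserted or deleted pattern.*

The two rows marked "stated" are incompatible with Theorem 1, so they cannot hold for a dictionary that supports both insertions and deletions. We have not tried to locate the failing step in those papers. Deletions matter here: with insertions only and amortized updates, the slowdown can be avoided [12].

We know of no earlier unconditional lower bound on the slowdown. The bounds in [12] concern structures that maintain a particular automaton. The marked ancestor bound of [2] gives $\Omega(\log n/\log\log n)$ for a whole query, whereas we need that much for each character.

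Our hard instance combines the chronogram method of Fredman and Saks [10] with the idea behind Pătraşcu's butterfly lower bound [23]. The known obstacle to such combinations is that a simulation cannot tell whether a cell it reads has been overwritten. Larsen [19] avoided it for queries with long answers. For Boolean queries, bounds of about $\log^{3/2}n$ were proved in [20, 21]. Recently Ko [16, 17, 18] reached $(\log n/\log\log n)^2$ for Boolean problems such as inner product and disjointness, by adding a verification round to the simulation. Those are polylogarithmic bounds for one query. A long text, on the other hand, amounts to polynomially many correlated queries that may share work and interleave their probes arbitrarily. We handle this with a new certificate construction. One of its ingredients, a small set of cells specified by short fingerprints, is inspired by the container method in combinatorics [15, 5, 25].

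The lower bound is in the cell-probe model. The memory has $2^w$ cells of $w\ge\log n$ bits. A probe reads a cell and may overwrite it, and all other computation is free. The data structure may use a read-only random tape. On every fixed sequence of operations, each query must be correct with probability at least $2/3$. A query only has to output the positions at which some pattern ends. (Starting positions would work equally well.)

We say that a structure has *update cost $b$ and query cost $t_q$ at length $p$* if the following holds. Take any sequence that starts from the empty dictionary, updates patterns of total length $u\le n$, and queries $k\le n/p$ texts of length $p$, which contain $occ$ occurrences in all. Then the expected total number of probes is at most $bu+t_qk+b\cdot occ$. Upper bounds are for the word RAM with packed texts. Logarithms are in base 2 unless indicated otherwise.

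Section 2 collects three standard tools. Section 3 constructs the certificates, and Section 4 uses them to prove the lower bound. Section 5 gives the matching data structure, and Section 6 lists open problems.

## 2 Basic components

### 2.1 Change of measure

We write $H$ for entropy and $\mathrm{KL}$ for relative entropy. Jensen's inequality, applied to $2^f\,\mathbb Q/\mathbb P$, gives the Donsker-Varadhan inequality.

**Lemma 1.** For distributions $\mathbb P,\mathbb Q$ and a bounded function $f$, we have $\mathbb E_{\mathbb P}f\le \mathrm{KL}(\mathbb P\|\mathbb Q)+\log\mathbb E_{\mathbb Q}2^f$.

### 2.2 Entropy of a sparse set

Comparing a random set $G$ with the distribution proportional to $x^{-|G|}$ gives the next bound.

**Lemma 2.** If $G$ is a random subset of a fixed set of size $u$, and $x\ge1$, then $H(G)\le \mathbb E|G|\log x+(u/x)\log e$.

### 2.3 The static automaton

The following result is used only for the upper bound.

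**Lemma 3** ([1, 6])**.** For $d$ patterns of total length $n$, one can build in $O(n)$ expected time an automaton that scans a text $T$ in $O(|T|)$ time and identifies the longest pattern ending at each position. If $\sigma\le n$, it can be stored in $n(\log\sigma+O(1))+O(d\log n)$ bits, from which any pattern can be extracted in time linear in its length.

## 3 The certificates

This section concerns only memories and probes. Let $b\ge w$ be a sufficiently large integer, and let $L\ge b^4$ satisfy $\log(Lb+1)\le b$. Put

$$B=b^{22},\qquad Y=[B]^L,\qquad t=Lb.$$

A *reader* is a deterministic procedure that, given $y\in Y$, adaptively reads at most $t$ cells of a memory. Fix a reader, an old memory $M_0$ and a new memory $M$. Let $C$ be the set of cells on which the two memories differ, and let $A(y)$ be the set of cells that $y$ reads on $M$. We make two assumptions, where $\theta\ge L/b$ is a parameter and $y$ is uniform in $Y$.

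* **(A1)** $|C|\le Lb^{23}$.
* **(A2)** $\mathbb E\,|A(y)\cap Z|\le\theta$ for every fixed set $Z$ of at most $Lb^{78}$ cells.

A *decoder* knows the reader and $M_0$, but not $M$. We will attach to each $y$ a short certificate that lets the decoder run $y$ correctly. The certificate should reveal little about $y$, so that it serves many inputs. The decoder should also know, approximately, which inputs it serves.

The last requirement is the hard one. Another input may look consistent with the certificate and yet read a changed cell that the certificate omits. We call this a *misread*. We first make misreads rare, and then show by counting that rare misreads are harmless.

### 3.1 Lists and the container

A *patch* $\lambda$ assigns contents to at most $t$ cells. Let $M_0[\lambda]$ be $M_0$ overwritten by $\lambda$, and let $A_\lambda(z)$ be the set of cells that $z$ reads on $M_0[\lambda]$. A *hint* is a pair $(\lambda,F)$, where $\lambda$ is a patch and $F$ is a set of at most $t$ cells. Define

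$$Y(\lambda,F)=\{z\in Y: F\subseteq A_\lambda(z)\},$$

$$\mathrm{List}(\lambda,F)=\Big\{c:\ \Pr_{z\in Y(\lambda,F)}[c\in A_\lambda(z)]\ge b^{-62}\Big\}.$$

The list is empty if $Y(\lambda,F)$ is empty. A hint takes $O(tw)=O(Lb^2)$ bits. The decoder can compute its list, which has at most $tb^{62}=Lb^{63}$ cells.

Start with $W=\emptyset$. While some hint has a list with at least $Lb^9$ cells in $C\setminus W$, add that whole list to $W$. By (A1) this happens at most $b^{14}$ times. We call the resulting set the *container*. It does not depend on $y$.

**Lemma 4.** The container $W$ has at most $Lb^{77}$ cells and can be described to the decoder in $O(Lb^{16})$ bits. Every list has fewer than $Lb^9$ cells in $C\setminus W$.

### 3.2 Construction of a certificate

Fix $y\in Y$. Let $\lambda$ be the patch that gives the cells of $A(y)\cap C$ their contents in $M$. Then $y$ has the same run on $M_0[\lambda]$ as on $M$. Initialize

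$$F=F_0=A(y)\cap(W\cup C),\qquad D=\{z:\ F_0\subseteq A_\lambda(z)\ \text{ and }\ A_\lambda(z)\cap W\subseteq F_0\}.$$

For the current set $D$, write $\nu(c)=\Pr_{z\in D}[c\in A_\lambda(z)]$. Repeatedly apply the first of the following two rules that is applicable, always choosing the eligible cell of smallest address.

1. **Question.** Take $c\notin\mathrm{List}(\lambda,F)$ with $\nu(c)\ge b^{-28}$. If $c\in A(y)$, the answer is *yes*: add $c$ to $F$, and keep in $D$ only the $z$ with $c\in A_\lambda(z)$. Otherwise the answer is *no*: keep only the $z$ with $c\notin A_\lambda(z)$.
2. **Exclusion.** Take $c\in C\setminus F$ with $\nu(c)\ge b^{-14}$. Keep in $D$ only the $z$ with $c\notin A_\lambda(z)$.

Throughout the process,

$$y\in D\subseteq Y(\lambda,F),\qquad F\subseteq A(y),\qquad F\cap C=A(y)\cap C.$$

The last identity is why an exclusion never removes $y$.

All cells of $F$ belong to $\mathrm{List}(\lambda,F)$. Hence each yes enlarges $F$, and there are at most $t$ of them. A no multiplies $|D|$ by at most $1-b^{-28}$, and an exclusion multiplies it by at most $1-b^{-14}$. Since $\ln|Y|\le Lb$, the process stops after at most $2Lb^{29}$ questions and $Lb^{15}$ exclusions.

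The *certificate* $\Pi(y)$ consists of:

* the hints that describe $W$;
* the patch $\lambda$;
* the set $F_0$ and the final set $F$;
* the sequence of excluded cells.

This takes $O(Lb^{16})$ bits, and we pad all certificates to a common length $s=O(Lb^{16})$.

The decoder can replay the process. It computes each question itself, and the answer is yes exactly when the cell is in the final $F$. When no question applies, it performs the next exclusion in the sequence, or stops if none is left.

For a certificate $\Pi$, let $D_\Pi$ be the final set $D$, let $M_\Pi=M_0[\lambda]$, and let $Y_\Pi=\{y:\Pi(y)=\Pi\}$.

**Lemma 5.** Certificates have length $s=O(Lb^{16})$. From $\Pi$, the decoder can compute $D_\Pi$ and $M_\Pi$. Every $y\in Y_\Pi$ belongs to $D_\Pi$ and has the same run on $M_\Pi$ as on $M$.

### 3.3 Entropy of a certificate

Keep $M$ fixed, let $y$ be uniform, and put $\Pi=\Pi(y)$. Number the questions consecutively, and let $G$ be the set of indices of those answered yes. Given $M$, the pair $(F_0,G)$ determines $\Pi$.

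The set $F_0$ lies in $W\cup C$, which has at most $2Lb^{77}$ cells. So $\mathbb E|F_0|\le\theta$ by (A2). Applying Lemma 2 to $F_0$ with $x=b^{79}$, and to $G$ with $x=b^{31}$, gives

$$H(\Pi)\le 79\,\theta\log b+31\,\mathbb E|G|\log b+6L/b^2. \tag{1}$$

Each yes concerns a cell outside the current list, so it multiplies $|Y(\lambda,F)|$ by less than $b^{-62}$. At the end $Y_\Pi\subseteq Y(\lambda,F)$. Therefore

$$H(\Pi)=\mathbb E\log\frac{|Y|}{|Y_\Pi|}\ge 62\,\mathbb E|G|\log b.$$

The middle term of (1) is thus at most $H(\Pi)/2$. Using $\theta\ge L/b$, we obtain the following bound.

**Lemma 6.** $\ \mathbb E\log(|Y|/|Y_\Pi|)\le160\,\theta\log b$.

### 3.4 Counting misreads

Fix a certificate $\Pi$ that occurs, and let $F$ and $\nu$ have their final values. The *misreads* of $z\in D_\Pi$ are the cells of $A_\lambda(z)\cap(C\setminus F)$. Their average number over $D_\Pi$ is $\sum_{c\in C\setminus F}\nu(c)$. The cells in this sum are of three kinds.

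* Cells in $W$ have $\nu(c)=0$, by the initial choice of $D$.
* Cells outside $\mathrm{List}(\lambda,F)$ have $\nu(c)<b^{-28}$, because no question applies. By (A1) they contribute at most $Lb^{-5}$.
* The remaining cells number fewer than $Lb^9$, by Lemma 4. Each has $\nu(c)<b^{-14}$, because no exclusion applies. They contribute at most $Lb^{-5}$.

By Markov's inequality, at least half of the inputs in $D_\Pi$ have at most $k=4Lb^{-5}$ misreads.

Few misreads do not imply that $Y_\Pi$ is a large part of $D_\Pi$, since a single misread can derail a whole run. We show that this does hold on average over the certificates.

For $z\in D_\Pi$, let $\chi\subseteq\{1,\dots,t\}$ be the set of times at which the run of $z$ on $M_\Pi$ first reads each of its misreads. We claim that $M$, $M_0$, $z$ and $\chi$ determine $\Pi$.

1. Run $z$, taking a cell's content from $M_0$ if the cell is first read at a time in $\chi$, and from $M$ otherwise. This reproduces the run on $M_\Pi$, and so gives $A_\lambda(z)$.
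2. Since $F\subseteq A_\lambda(z)$, the cells of $\lambda$ are exactly the cells of $C$ that this run first reads at times outside $\chi$. This gives $\lambda$.
3. The set $F_0$ consists of the cells of $\lambda$ together with $A_\lambda(z)\cap W$.
4. The rest of the process can now be replayed. Since $z$ survives in $D$, the answer to a question about $c$ is yes exactly when $c\in A_\lambda(z)$.

This proves the claim. There are at most $(t+1)^k$ sets $\chi$ with $|\chi|\le k$. Summing over the certificates that occur, we get

$$\sum_\Pi |D_\Pi|\le 2\,|Y|\,(t+1)^k.$$

By Jensen's inequality,

$$\mathbb E\log\frac{|D_\Pi|}{|Y_\Pi|}\le\log\sum_\Pi\frac{|D_\Pi|}{|Y|}\le 1+k\log(t+1)\le1+4Lb^{-4}.$$

**Lemma 7.** $\ \mathbb E\log(|D_\Pi|/|Y_\Pi|)\le 5L/b^4$.

The certificates never record the order of the probes. This is what allows a run to be polynomially long.

## 4 The lower bound

The hard dictionary has patterns of $h$ different lengths, and shorter patterns are replaced more often. One way to answer a query is to look up every window of the text for every length. We prove that this is optimal up to a constant factor.

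To do so, we assign a separate range of cells to each length. If one range received few probes, then a single certificate would serve many essentially different texts. Together, these texts would reveal more about the dictionary than the certificate can carry.

Fix a structure with update cost $b\ge w$ and query cost $t_q$ at length $p$, where $12\log n\le p\le n/b^{300}$. Round $b$ up to a power of two, and put $B=b^{22}$ and $\gamma=b^{-3}$. For large $n$ we still have $n/p\ge B^{12}$. All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in the other parameters.

### 4.1 The hard sequence

We build patterns and texts from *digits* in $[B]$. A digit with base-$\sigma$ expansion $c_1\dots c_k$, where $k=\lceil\log_\sigma B\rceil$, is written as the codeword

$$1\,1\,0\,c_1\,0\,c_2\cdots0\,c_k\,0.$$

Its length is $\kappa=2k+3\le3\log B$. In a concatenation of codewords, $11$ appears only at the start of a codeword. Occurrences of encoded patterns therefore correspond exactly to occurrences of digit strings.

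Let $\ell$ be the largest power of two with $\kappa\ell\le p$. A *random text* consists of $\ell$ independent uniform digits, encoded and then padded with zeros to length $p$.

Put $m_i=\lceil\log_B\ell\rceil+4i$, and let $h$ be the largest integer with $B^{m_h+1}\le n$. These choices give

$$h\ge\tfrac18\log_B(n/p),\qquad h=o(b),\qquad m_h\le\ell/2,\qquad m_h\kappa\le 3b.$$

For $1\le i\le h$, *level $i$* of the dictionary is a subset of $[B]^{m_i}$. To *refresh* it, we delete its patterns and insert a fresh random set that contains each string independently with probability $\gamma$.

Put $R_i=B^{m_i}/\ell$. The sequence has $R_h$ rounds. For each $i$, the rounds are divided into consecutive *phases* of $R_i$ rounds. A round refreshes every level whose phase it opens, and then queries a fresh random text. The updates have total length at most $6bhB^{m_h}\le n$, and the texts have total length at most $2\kappa B^{m_h}\le n$.

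Let $\bar t$ be the expected number of probes per round, counting all operations. A refresh of level $i$ updates at most $6\gamma bB^{m_i}$ characters in expectation, for which the structure is allowed $6\ell/b$ probes per round. A query has at most $\gamma\ell h$ occurrences in expectation. Hence

$$\bar t\le t_q+7\ell h/b. \tag{2}$$

We will show that $\bar t\ge\ell h/2000$. We may therefore assume that $\bar t\le\ell h$.

### 4.2 Dividing the probes among the levels

Choose a round $r$ uniformly at random, and let $M$ be the memory just before its query. Given $r$, $M$ and the random tape, let $\mu(c)$ be the probability that the query on a random text probes cell $c$. Sort these numbers as $\mu_1\ge\mu_2\ge\cdots$, extending the sequence by zeros. Put $K_i=B^{m_i-1}/b$ and

$$\tau_i=\sum_{K_i<j\le K_{i+1}}\mu_j.$$

These ranges are disjoint, so

$$\sum_{i=1}^h\mathbb E\tau_i\le\bar t. \tag{3}$$

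Now fix a level $i$, and write $m=m_i$, $L=B^{m-1}$ and $N=L/\ell$. Let $X\subseteq[B]^m$ be level $i$ during round $r$. Let $\omega$ consist of $r$, the random tape, and all random choices other than $X$ made before the query of round $r$. Then $X$ is independent of $\omega$.

Let $M_0$ be the memory at the start of the level-$i$ phase containing $r$. It is determined by $\omega$, while $M$ is determined by $(\omega,X)$. Every cell on which they differ is probed during that phase, so

$$\mathbb E|C|\le R_i\bar t\le hB^m=hLb^{22}.$$

Thus (A1) fails with probability at most $h/b=o(1)$.

Our reader cuts $y\in[B]^L$ into $N$ texts and runs the query of round $r$ on each. Every run starts from the same memory, keeps its writes private, and is abandoned after $\ell b$ probes. The reader is determined by $\omega$ and reads at most $Lb$ cells. For a set $Z$ of at most $Lb^{78}\le K_{i+1}$ cells,

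$$\mathbb E_y|A(y)\cap Z|\le\sum_{c\in Z}\min\{1,N\mu(c)\}\le K_i+N\tau_i.$$

Hence (A2) holds with

$$\theta=L/b+N\tau_i. \tag{4}$$

Draw $y^1$ uniformly from $Y$, and let $\Pi=\Pi(y^1)$. Put $J=b^{20}$, and draw $y^2,\dots,y^J$ independently and uniformly from $Y_\Pi$. If (A1) fails, we use instead a reserved certificate $\Pi=\bot$, with $Y_\bot=D_\bot=Y$. The bounds of Lemmas 6 and 7 then hold trivially. We will use two properties of these samples.

* Given $(\omega,X,\Pi)$, they are independent and uniform on $Y_\Pi$.
* Each sample on its own is uniform on $Y$ and independent of $(\omega,X)$.

### 4.3 Cleared windows

A *window* is a block of $m$ consecutive digits inside one of the texts of a sample. Each sample has $L'=N(\ell-m+1)$ windows, and $L/2\le L'\le L$.

A window is *cleared* if $\Pi\ne\bot$, the run on its text is not abandoned, and that run does not report the position at which the window ends. Let $U\subseteq[B]^m$ be the set of strings that appear as cleared windows in the $J$ samples.

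Each text of a sample is distributed like the real query of round $r$. Its run is therefore abandoned with probability at most $\bar t/(\ell b)=o(1)$, and it is wrong with probability at most $1/3$. Some pattern ends at a given position with probability at most $\gamma h=o(1)$. So for every window,

$$\Pr[\text{cleared}]\ge\tfrac23-o(1). \tag{5}$$

A window belongs to $X$ with probability $\gamma$. In that case it can be cleared only if the query errs, which has probability at most $1/3$ for every fixed sequence of operations. Hence

$$\mathbb E|U\cap X|\le\gamma JL'/3. \tag{6}$$

Thus $U$ avoids $X$ more than an independent set would. The next lemma shows that such a set cannot be large.

**Lemma 8.** $\ \mathbb E|U|\le JL'/2$.

*Proof.* Let $\mathbb P$ be the distribution of $(\omega,X,\Pi,y^1,\dots,y^J)$. Define a second distribution $\mathbb Q$ as follows. Draw $(\omega,X)$ as before, draw $\Pi$ independently and uniformly from $\{0,1\}^s$, and draw the samples independently and uniformly from $D_\Pi$. A string that the decoder cannot decode to a nonempty set is treated as $\bot$. By Lemmas 5 and 7,

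$$\mathrm{KL}(\mathbb P\|\mathbb Q)\le s+J\,\mathbb E\log\frac{|D_\Pi|}{|Y_\Pi|}=O(Lb^{16}).$$

By Lemma 5, we can compute $U$ by running the samples on $M_\Pi$. This expresses $U$ as a function of $(\omega,\Pi,y^1,\dots,y^J)$, and we use the same function under $\mathbb Q$. Under $\mathbb Q$, the set $U$ is independent of $X$, so

$$\mathbb E_{\mathbb Q}\big[2^{-|U\cap X|}\,\big|\,U\big]=(1-\gamma/2)^{|U|}\le2^{-0.72\gamma|U|}.$$

Apply Lemma 1 with $f=0.72\gamma|U|-|U\cap X|$. Together with (6), it gives

$$0.72\,\gamma\,\mathbb E|U|-\gamma JL'/3\le O(Lb^{16}).$$

If $\mathbb E|U|>JL'/2$, the left side exceeds $\gamma JL'/40\ge Lb^{17}/80$. This is impossible for large $b$. ∎

### 4.4 Repeated windows

Order the windows by sample, and then by position. A window is a *repeat* if its string is the string of an earlier window. By (5) and Lemma 8, many windows must be repeats. We now show that this forces $\theta$ to be large.

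**Lemma 9.** The expected number of repeats in each sample is at most $160\,\mathbb E\theta+o(L)$.

*Proof.* Consider the sample $y^a$. In a uniform digit string, two blocks of length $j$ at different positions are equal with probability $B^{-j}$, even if they overlap. So the expected number of repeats caused by $y^a$ itself is at most $L^2/B^m=L/B$.

Let $V$ be the set of window strings of the earlier samples, so that $|V|\le JL$. Call $v\in[B]^{m-1}$ *crowded* if more than $B/b$ strings of $V$ begin with $v$. There are at most $JLb/B=L/b$ crowded strings.

Let $n_v$ be the number of windows of $y^a$ that begin with $v$. Since $y^a$ is uniform,

$$\mathbb E\sum_v n_v^2\le L+L^2/B^{m-1}=2L.$$

By Cauchy-Schwarz, at most $\big((L/b)\sum_v n_v^2\big)^{1/2}$ windows of $y^a$ begin with a crowded string. This holds for every $V$, and its expectation is at most $L\sqrt{2/b}$.

It remains to bound $g(y^a)$, where $g(y)$ counts the windows of $y$ that lie in $V$ and do not begin with a crowded string. Fix $V$, and expose a uniform $y\in Y$ one digit at a time. Each digit completes at most one window, and that window is counted by $g$ with conditional probability at most $1/b$. Hence

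$$\mathbb E_{y\in Y}\,b^{g(y)}\le2^L.$$

Given $\omega$, $X$, $\Pi$ and the earlier samples, the set $V$ is fixed and $y^a$ is uniform on $Y_\Pi$. By Lemma 1, the conditional expectation of $g(y^a)\log b$ is at most $\log(|Y|/|Y_\Pi|)+L$. Averaging and using Lemma 6, we get

$$\mathbb E\,g(y^a)\le160\,\mathbb E\theta+L/\log b.$$

Adding the three contributions proves the lemma. ∎

### 4.5 Putting things together

Cleared windows that are not repeats give distinct elements of $U$. By (5) and Lemmas 8 and 9,

$$\tfrac12JL'\ \ge\ \mathbb E|U|\ \ge\ \big(\tfrac23-o(1)\big)JL'-J\big(160\,\mathbb E\theta+o(L)\big).$$

Since $L'\ge L/2$, this gives $160\,\mathbb E\theta\ge L/12-o(L)$. By (4), $\mathbb E\tau_i\ge\ell/2000$ for large $n$.

This holds for every level. So (3) gives $\bar t\ge\ell h/2000$, and (2) gives $t_q=\Omega(\ell h)$. Finally, $\ell=\Omega(p/\lceil\log_\sigma b\rceil)$ and $h=\Omega(\log_b(n/p))$.

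Suppose now that $p\le b$ and that a query only says whether some pattern occurs. Call a window cleared if $\Pi\neq\bot$ and the run on its text is not abandoned and answers "no". A random text contains a pattern with probability at most $\gamma\ell h=o(1)$. Hence (5) and (6) still hold, and the rest of the proof is unchanged. We have proved our main result.

**Theorem 1.** Let $n$ be sufficiently large, $\sigma\ge2$, $b\ge w\ge\log n$ and $12\log n\le p\le n/b^{300}$. Every cell-probe data structure for dynamic dictionary matching with update cost $b$ has query cost

$$t_q=\Omega\left(\frac{p}{\lceil\log_\sigma b\rceil}\,\log_b\frac np\right)$$

at length $p$, with an absolute implied constant. This holds with amortization, error probability $1/3$ and unlimited space. If $p\le b$, it also holds for deciding whether any pattern occurs.

## 5 A matching data structure

The upper bound uses standard techniques. We apply the logarithmic method of Bentley and Saxe [7], in base $b$, to the automaton of Lemma 3. For small alphabets, we read $\lceil\log_\sigma b\rceil$ characters at a time.

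**Theorem 2.** Let $2\le\sigma\le n$, $\log n\le b\le n$ and $q=\lceil\log_\sigma b\rceil$. There is a word-RAM data structure that inserts or deletes a pattern $P$ in $|P|\,b^{O(1)}$ expected amortized time, and reports all occurrences in a text $T$ in expected time

$$O\Big(\lceil|T|/q\rceil\,\big(1+\log_b\lceil n/|T|\rceil\big)+occ\Big).$$

The proof is in Appendix A. Replacing $b$ by a fixed power of itself changes this bound by only a constant factor. So for $w=\Theta(\log n)$, Theorems 1 and 2 match whenever the update cost is at least a suitable fixed power of $\log n$. They also determine the price of having no slowdown.

**Corollary 1.** Fix $\varepsilon>0$, and let $w=\Theta(\log n)$ and $2\le\sigma\le n$. The least update time per character that permits $O(|T|+occ)$ queries, at any given length $12\log n\le|T|\le n^{1-\varepsilon}$, is $2^{\Theta(\sqrt{\log n\log\sigma})}$.

*Proof.* For the upper bound, take $\log b=\sqrt{\log n\log\sigma}$ in Theorem 2. Then $\log_b n\le q\le|T|$, and the query time is $O(|T|+occ)$.

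For the lower bound, let $b$ be the larger of $w$ and the update cost. If $b^{300}>n^\varepsilon$, then $\log b=\Omega(\log n)$. Otherwise Theorem 1 gives $\log_b n=O(\lceil\log_\sigma b\rceil)$. This implies $\log b=\Omega(\log n)$ if $b\le\sigma$, and $\log^2b=\Omega(\log n\log\sigma)$ if $b>\sigma$. In all cases $\log b=\Omega(\sqrt{\log n\log\sigma})$. Since $\log w=o(\sqrt{\log n})$, the number $b$ must be the update cost. ∎

## 6 Concluding remarks

Two questions remain open. The first concerns deciding whether any pattern occurs in a long text. For that problem our bound is tight only when $|T|\le b^{O(1)}$, because a longer random text almost surely contains one of our patterns.

The second concerns constant alphabets. There the optimal slowdown $\log n/(\log\log n)^2$ is reached by storing polylogarithmically many padded copies of each pattern. We do not know whether it can be reached in succinct space, or with constant update time per character.

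## References

1. A. V. Aho and M. J. Corasick. Efficient string matching: an aid to bibliographic search. *Commun. ACM* 18(6), 1975.
2. S. Alstrup, T. Husfeldt and T. Rauhe. Marked ancestor problems. *FOCS*, 1998.
3. A. Amir, M. Farach, Z. Galil, R. Giancarlo and K. Park. Dynamic dictionary matching. *J. Comput. Syst. Sci.* 49(2), 1994.
4. A. Amir, M. Farach, R. M. Idury, J. A. La Poutré and A. A. Schäffer. Improved dynamic dictionary matching. *Inf. Comput.* 119(2), 1995.
5. J. Balogh, R. Morris and W. Samotij. Independent sets in hypergraphs. *J. Amer. Math. Soc.* 28, 2015.
6. D. Belazzougui. Succinct dictionary matching with no slowdown. *CPM*, 2010. arXiv:1001.2860.
7. J. L. Bentley and J. B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. *J. Algorithms* 1(4), 1980.
8. H.-L. Chan, W.-K. Hon, T.-W. Lam and K. Sadakane. Dynamic dictionary matching and compressed suffix trees. *SODA*, 2005.
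9. G. Feigenblat, E. Porat and A. Shiftan. A grouping approach for succinct dynamic dictionary matching. *Algorithmica* 77(1), 2017.
10. M. L. Fredman and M. E. Saks. The cell probe complexity of dynamic data structures. *STOC*, 1989.
11. S. Golan, T. Kociumaka, T. Kopelowitz and E. Porat. Dynamic dictionary matching in the online model. *WADS*, 2019.
12. D. Hendrian, S. Inenaga, R. Yoshinaka and A. Shinohara. Efficient dynamic dictionary matching with DAWGs and AC-automata. arXiv:1710.03395.
13. W.-K. Hon, T.-W. Lam, R. Shah, S.-L. Tam and J. S. Vitter. Succinct index for dynamic dictionary matching. *ISAAC*, 2009.
14. R. M. Idury and A. A. Schäffer. Dynamic dictionary matching with failure functions. *Theor. Comput. Sci.* 131(2), 1994.
15. D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41, 1982.
16. Y. K. Ko. An $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for dynamic Boolean data structures. arXiv:2603.25914.
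17. Y. K. Ko. Unconditional Boolean dynamic lower bounds from disjointness. arXiv:2610.10904.
18. Y. K. Ko. Amortized cell-probe lower bounds for dynamic Boolean problems. arXiv:2611.11508.
19. K. G. Larsen. The cell probe complexity of dynamic range counting. *STOC*, 2012.
20. K. G. Larsen, O. Weinstein and H. Yu. Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds. *STOC*, 2018.
21. K. G. Larsen and H. Yu. Super-logarithmic lower bounds for dynamic graph problems. *FOCS*, 2023.
22. S. Marcus and D. Sokol. Dynamic 2D dictionary matching in small space. arXiv:1302.0072.
23. M. Pătraşcu. Unifying the landscape of cell-probe lower bounds. *SIAM J. Comput.* 40(3), 2011.
24. S. C. Sahinalp and U. Vishkin. Efficient approximate and dynamic matching of patterns using a labeling paradigm. *FOCS*, 1996.
25. D. Saxton and A. Thomason. Hypergraph containers. *Invent. Math.* 201, 2015.

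## A Proof of Theorem 2

We first obtain the bound with $q$ replaced by 1, for any alphabet whose letters fit in $O(1)$ words.

**Insertions.** The patterns are divided into groups $S_1,S_2,\dots$. Group $S_k$ has total length at most $b^k$ and is stored as in Lemma 3. To insert $P$, find the least $k$ such that $P$ and $S_1,\dots,S_k$ together have length at most $b^k$. Rebuild their union as $S_k$, and empty the lower groups.

By the minimality of $k$, at least $b^{k-1}$ characters are new or move to a higher group. They pay for the $O(b^k)$ rebuilding time. A character moves up $O(\log n)$ times, so the amortized cost is $b^{O(1)}$ per character.

**Deletions.** A deleted pattern is located by scanning it with every group, and is marked dead. Dead patterns are dropped when their group is rebuilt. When they exceed a $1/b$ fraction of the stored length, all live patterns are rebuilt into a single group. This adds $b^{O(1)}$ amortized time per deleted character.

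To skip dead patterns during queries, each group keeps a tree on its patterns. The parent of a pattern is its longest proper suffix in the group, or a dummy live root if there is none. We partition the nodes according to their nearest live ancestor, counting a node as its own ancestor. Each node stores the name of its class, and each class stores its live node.

A deletion merges the class of the deleted node with the class of its parent, renaming the smaller one. This costs $O(\log n)$ amortized time per pattern and rebuild. Starting from the longest pattern that ends at a position, we can then list the live patterns ending there in constant time each.

**Queries.** The groups with $b^k\le|T|$ have total length at most $2|T|$. We build one temporary automaton for their live patterns in $O(|T|)$ expected time. We scan $T$ with it and with each of the other $O(1+\log_b\lceil n/|T|\rceil)$ groups. This gives the bound for $q=1$.

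**Small alphabets.** Pad $T$ with a new symbol $\#$ to a length divisible by $q$, and regard each block of $q$ characters as one letter. Replace each pattern $P$ by all strings $uPv$ such that:

* $|u|,|v|<q$, and $q$ divides $|uPv|$;
* $u$ is over the original alphabet, while $v$ may also use $\#$.

Since $\sigma^{q-1}<b$, there are at most $qb^3$ such strings. With each resulting string we keep the list of pairs $(P,|u|)$ that generate it. The string stays in the block dictionary as long as this list is nonempty.

Each occurrence of $P$ in $T$ corresponds to exactly one block-aligned occurrence of one of its padded strings, with one listed pair $(P,|u|)$, and conversely. The block dictionary has total length $nb^{O(1)}$, and the block text has $\lceil|T|/q\rceil$ letters. Applying the structure above to them proves the theorem. ∎
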